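\documentclass[11pt,reqno]{amsart}

\usepackage[a4paper,margin=28mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{array,booktabs}
\usepackage{hyperref}

\def\F{\mathbb F}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\FF}{\mathcal F}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{$L$-systems on Steiner triple systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{05D05, 05B07, 05B35}
\keywords{Steiner triple system, projective plane, information inequality, matroid}

\begin{document}

\begin{abstract}
Let $L=\{0,1,3\}$, and let $m(n,k,L)$ be the largest number of $k$-subsets of an $n$-set
whose pairwise intersection sizes lie in $L$. This function has order $n^2$ unless there is
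a Steiner triple system on $k$ points. When there is one, the question is whether the order
is $n^3$. We answer it in the first undecided case, $k=13$, by proving
\[
m(n,13,L)=O(n^{3-1/269}).
\]
On the other hand, we show that $m(n,k,L)=\Omega(n^{15/7})$ whenever a triple system on $k$
points exists; the best earlier exponent tends to $2$ as $k$ grows. We also prove that
$m(n,q^2+q+1,\{0,1,q+1\})$ has order $n^3$ if and only if $q$ is a prime power. The upper
bounds come from a quantitative Desargues theorem for entropies, and the lower bound from
triple systems that are almost algebraic.
\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the $L$-systems attached to Steiner triple systems and projective
planes. Our upper bounds rest on a version of Desargues' theorem for entropies, in the
spirit of Yashfe \cite{Ya}. We apply it first to points of a design, and then to the new
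points which it creates. Our lower bounds use triple systems in which all but at most two
of the blocks through each point come from an algebraic surface.

Let $k$ be a positive integer and $L\subset\{0,1,\ldots,k-1\}$. A family of $k$-sets is an
$L$-system if the intersection of any two of its members has size in $L$. Let $m(n,k,L)$ be
the size of a largest $L$-system of $k$-subsets of $[n]:=\{1,\ldots,n\}$. Throughout, $k$
and $L$ are fixed and $n\to\infty$. By the theorem of Deza, Erd\H os and Frankl \cite{DEF},
$m(n,k,L)=O(n^{|L|})$. Kupavskii and Terekhov \cite{KT} proved that the limit
\[
\gamma(k,L):=\lim_{n\to\infty}\frac{\log m(n,k,L)}{\log n}
\]
always exists. Its value is known for all $k\leq12$ \cite{FOT,T}.

For $k>b>t\geq2$, a design of the Steiner system $S(t,b,k)$ is a family of $b$-subsets
(blocks) of a $k$-set which covers each $t$-subset exactly once. If such a design exists
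and $L=\{0,1,\ldots,t-1,b\}$, then
\[
t<\gamma(k,L)\leq t+1,
\]
where the first inequality is due to R\"odl and Tengan \cite{RT}. The value $t+1$ is
attained whenever $k\leq12$. Shimizu and Tokushige \cite{ST} recently showed that it is not
attained for four systems with $t\geq3$, among them the large Witt design. Their argument
needs two $(t-1)$-sets that lie in no common block, so it says nothing about $t=2$.

The case $t=2$ is part of the problem of three intersection sizes, which goes back to
Frankl \cite{F} and F\"uredi \cite{Fu}. Its basic instance is $L=\{0,1,3\}$. A design of
$S(2,3,k)$, or Steiner triple system, exists if and only if $k\equiv1,3\pmod 6$, and for the
other $k\geq4$ we have $m(n,k,L)=\Theta(n^2)$. If some triple system on $k$ points embeds in
a projective plane over a finite field, then $m(n,k,L)=\Theta(n^3)$. This happens for
$k=2^d-1$, for $k=3^d$, and for $k=19$; see \cite{KST,Ro} and Appendix~\ref{app:embed}. The
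first case left, and the smallest Steiner system whose status was unknown, is $S(2,3,13)$.
Limbos \cite{Li} showed that its two designs embed in no plane over a field. This rules out
one construction, but an $L$-system need not be linear, and the best upper bound remained
$O(n^3)$. Our first theorem settles the question.

\begin{theorem}\label{thm1}
There is a constant $C$ such that, for every $n\geq13$,
\[
m(n,13,\{0,1,3\})\leq Cn^{3-1/269}.
\]
\end{theorem}

As far as we know, this is the first case with $|L|=3$ in which $\gamma(k,L)$ is shown to
lie strictly between $2$ and $3$. Theorem~\ref{thm1} also has a consequence for designs.

\begin{corollary}\label{cor2}
A Steiner triple system on $n$ points has $O(n^{3-1/269})$ subsystems on $13$ points. In
particular, there are only finitely many Steiner triple systems in which every three
non-collinear points generate a subsystem on $13$ points.
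\end{corollary}

The same method treats the parameters of projective planes completely. No assumption is
made about the orders for which planes exist.

\begin{theorem}\label{thm3}
Let $q\geq2$ be an integer, $k=q^2+q+1$, and $L=\{0,1,q+1\}$. If $q$ is a prime power, then
$m(n,k,L)=\Theta(n^3)$. Otherwise, $m(n,k,L)=O(n^{3-1/26})$.
\end{theorem}

By F\"uredi's structure theorem, it is enough to bound the size of a code whose agreement
sets are flats of a design. The entropies of a code that is nearly as large as possible are
close to the rank function of the design. We show that two triangles in perspective from a
block then give rise to a new random variable, which behaves like their centre of
perspectivity. For one design of $S(2,3,13)$, two such variables are incompatible. For the
other, we use two of the new variables as vertices of a further triangle.

Desargues' theorem for entropic matroids is essentially contained in work of Mat\'u\v s
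\cite{Ma}. Yashfe \cite{Ya} proved it for almost entropic polymatroids in rank four, and
pointed out that rank three follows by copying and projecting. We follow that plan. What is
added here is a form with explicit errors that can be iterated, and the configurations in
the two triple systems.

\medskip
We turn to lower bounds. For triple systems, the best general bound has been
$\gamma(k,\{0,1,3\})\geq2+2/(k-3)$, a case of \cite[Theorem~2]{ST}. We show that the gain
over $2$ does not tend to zero.

\begin{theorem}\label{thm4}
Let $k\geq7$. Put $\beta=11/5$ if $k\equiv3\pmod6$, and $\beta=15/7$ if $k\equiv1\pmod6$. In
both cases there are constants $c>0$ and $n_0$, depending on $k$, such that
$m(n,k,\{0,1,3\})\geq cn^\beta$ for all $n\geq n_0$.
\end{theorem}

\begin{corollary}
For $k\geq4$, the value $\gamma=\gamma(k,\{0,1,3\})$ satisfies the following.
\[
\begin{array}{cc}
\toprule
k&\gamma\\
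\midrule
k\not\equiv1,3\pmod6&\gamma=2\\
2^d-1,\ 3^d,\ 19&\gamma=3\\
13&11/5\leq\gamma\leq3-1/269\\
\text{other }k\equiv3\pmod6&11/5\leq\gamma\leq3\\
\text{other }k\equiv1\pmod6&15/7\leq\gamma\leq3\\
\bottomrule
\end{array}
\]
\end{corollary}

The lower bound for $k=13$ is the one from \cite{ST}. The construction there works for every
design, and spends one dimension on each block through a point. We choose the design
instead, so that all blocks through a point fit into a space of dimension at most eight. We
do not determine the exact exponent for $k=13$, and we do not know whether $\gamma<3$ for
infinitely many $k\equiv1,3\pmod6$. The smallest $k$ for which it is now undecided whether
$\gamma=3$ is $21$.

\section{Upper bounds}

\subsection{Extensions of entropy functions}
Let $E$ be a finite set. Given jointly distributed finite random variables $(X_e)_{e\in E}$
and $\lambda>0$, consider the function $U\mapsto\lambda H(X_U)$ on $2^E$, where $H$ is the
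Shannon entropy and $X_U=(X_e)_{e\in U}$. A limit $h$ of such functions is called
\emph{almost entropic}. We write $UV$ for $U\cup V$, identify an element with its singleton,
and put
\[
h(U\mid V):=h(UV)-h(V),\qquad I(U;V\mid W):=h(U\mid W)-h(U\mid VW).
\]
We omit $W$ when it is empty, and say that $V$ \emph{determines} $U$ if $h(U\mid V)=0$. The
chain rule and the nonnegativity of these quantities pass to limits. One consequence will be
used often:
\begin{equation}\label{eq:1}
I(U;V\mid W)\leq I(U';V'\mid W)+h(U\mid U'W)+h(V\mid V'W).
\end{equation}
Indeed, $I(U;V\mid W)\leq I(U';V\mid W)+I(U;V\mid U'W)$, the last term is at most
$h(U\mid U'W)$, and the same step applies to $V$. As $I(U;U\mid W)=h(U\mid W)$, inequality
\eqref{eq:1} also bounds conditional entropies.

We need two known ways of extending an almost entropic function. The first is the Copy Lemma
\cite[Lemma~2]{DFZ}; see \cite[Section~3.1]{Ya} for this form.

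\begin{lemma}\label{lem:copy}
Let $h$ be almost entropic on $E$, and let $A,Z\subset E$ be disjoint. Let
$A'=\{a':a\in A\}$ be a set of new elements. Then $h$ has an almost entropic extension to
$EA'$ such that
\[
h(S'W)=h(SW)\quad\text{and}\quad h(S'\mid E)=h(S\mid Z)
\]
for all $S\subset A$ and $W\subset Z$, where $S'=\{a':a\in S\}$.
\end{lemma}

The second is the Ahlswede--K\"orner Lemma \cite{AK}; see \cite[Lemma~5]{MMRV} and
\cite{Ka}.

\begin{lemma}\label{lem:AK}
Let $h$ be almost entropic on $E$, and let $U,V\subset E$. Then $h$ has an almost entropic
extension by one element $w$ such that $h(w\mid U)=0$, and $h(S\mid w)=h(S\mid V)$ for all
$S\subset U$.
\end{lemma}

This lemma is usually stated for $N$ independent repetitions of the variables. It then gives
a function $W$ of $X_U^N$ with $H(X_S^N\mid W)=NH(X_S\mid X_V)+o(N)$ for all $S\subset U$.
Dividing by $N$ and passing to convergent subsequences gives the form above. We call $w$ the
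\emph{trace of $V$ on $U$}. For $S,T\subset U$ it satisfies
\begin{equation}\label{eq:2}
h(S\mid Tw)=h(S\mid TV),\qquad h(w\mid S)=I(U;V\mid S).
\end{equation}
The first identity is the chain rule. The second follows from the first, since
$h(w\mid S)=h(U\mid S)-h(U\mid Sw)$.

\subsection{Entropies of agreement codes}
Let $\BB$ be a design of $S(2,b,k)$ on a point set $\Omega$. For distinct points $x,y$, let
$B(x,y)$ be the block containing them. Points are collinear if they lie in one block. As in
\cite{ST}, a set $\CC\subset[N]^\Omega$ is a \emph{$\BB$-agreement code} if, for any two of
its words, the set of coordinates in which they agree is empty, a point, or a block. The
following reduction is the case $t=2$ of \cite[Lemma~9]{ST}, and is a consequence of
F\"uredi's theorem \cite{Fu}.

\begin{lemma}\label{lem:reduce}
Let $\beta\geq2$. Suppose that $|\CC|\leq N^\beta$ for every design $\BB$ of $S(2,b,k)$,
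every $N\geq2$, and every $\BB$-agreement code $\CC\subset[N]^\Omega$. Then
$m(n,k,\{0,1,b\})=O(n^\beta)$.
\end{lemma}

If there is no design, the hypothesis is void and the bound $O(n^2)$ results.

From now on, fix a nonempty $\BB$-agreement code $\CC\subset[N]^\Omega$ and a uniformly
random word $X$ of $\CC$. Put
\[
h(U):=\frac{H(X_U)}{\log N}\quad(U\subset\Omega),\qquad
R:=h(\Omega)=\log_N|\CC|,\qquad\delta:=3-R.
\]
Our aim is to bound $\delta$ from below.

\begin{lemma}\label{lem:basic}
Let $x$ be a point, and let $B,B'$ be distinct blocks.
\begin{itemize}
\item[(i)] Any two distinct points of $B$ determine $B$. We have $h(x)\leq1$ and
$2-\delta\leq h(B)\leq2$. If $x\in B$, then $h(B\mid x)\leq1$.
\item[(ii)] If $x\notin B$, then $h(xB)=R$ and $I(x;B)\leq\delta$.
\item[(iii)] We have $I(B;B')\leq1+\delta$. If $x\in B\cap B'$, then
$I(B;B'\mid x)\leq\delta$.
\end{itemize}
\end{lemma}

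\begin{proof}
A coordinate takes at most $N$ values, so $h(x)\leq1$. Words that agree at two points of $B$
agree on $B$. Hence $h(B)\leq2$, and $h(B\mid x)\leq1$ for $x\in B$. Words that agree on a
non-collinear set are equal, so such a set has entropy $R$. In particular $h(B)\geq R-1$.
The remaining claims follow from
\begin{gather*}
I(x;B)=h(x)+h(B)-R,\qquad I(B;B')=h(B)+h(B')-R,\\
I(B;B'\mid x)=h(B\mid x)+h(B')-R.\qedhere
\end{gather*}
\end{proof}

In particular $\delta\geq0$. An almost entropic extension of $h$ to a set $E\supset\Omega$
is called \emph{planar} if $h(E)=R$. We think of $p\in E$ as a new point if $h(p)$ is close
to $1$, and we think of it as lying on $B$ if $h(p\mid B)$ is small. If $p$ and $p'$ both
lie on two blocks, they should coincide. The next lemma turns this into an inequality.

\begin{lemma}\label{lem:clash}
Let $B,B'$ be distinct blocks, and let $C,C'$ be distinct blocks with a common point
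$o\notin B$. Then any two elements $p,p'$ of a planar extension satisfy
\begin{align*}
h(p)+h(p')\leq1+3\delta&+2h(p\mid B)+h(p\mid B')+h(p\mid C)\\
&+h(p'\mid B)+h(p'\mid B')+h(p'\mid C').
\end{align*}
\end{lemma}

\begin{proof}
We have $h(p)+h(p')=h(pp')+I(p;p')\leq h(pp')+I(p;o)+I(p;p'\mid o)$. By \eqref{eq:1} and
Lemma~\ref{lem:basic},
\begin{align*}
h(pp')&\leq1+\delta+h(pp'\mid B)+h(pp'\mid B'),\\
I(p;o)&\leq\delta+h(p\mid B),\\
I(p;p'\mid o)&\leq\delta+h(p\mid C)+h(p'\mid C').
\end{align*}
Add these three bounds and use subadditivity.
\end{proof}

\subsection{Desargues' theorem with errors}
Let $z=(z_1,z_2,z_3)$ consist of three distinct points of a block $Z$. A \emph{triangle over
$z$} is a triple $x=(x_1,x_2,x_3)$ of distinct points of $\Omega\setminus Z$ such that
$x_i,x_j,z_l$ are collinear whenever $\{i,j,l\}=\{1,2,3\}$. In that case any two of
$x_i,x_j,z_l$ determine the third. In the next proposition, the second triangle is only
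approximate, and two of its vertices may be new points.

\begin{proposition}\label{prop:des}
Let $h$ be a planar extension to $E$, and let $x$ be a triangle over $z$. Let
$y_1\in\Omega\setminus(Z\cup\{x_1\})$ and $y_2,y_3\in E$. Suppose that
\[
h(y_i\mid y_jz_l)\leq\eta\quad\text{whenever }\{i,j,l\}=\{1,2,3\}.
\]
Then $h$ has a planar extension by one element $p$ such that $h(p)\geq1-\delta-\eta$ and
\[
h(p\mid x_1y_1)\leq5\delta+2\eta,\qquad h(p\mid x_2y_2)\leq5\delta+2\eta,\qquad
h(p\mid x_3y_3)\leq13\delta+6\eta.
\]
\end{proposition}

\begin{proof}
We lift $x$ out of the plane, find the centres of perspectivity of the lifted triangle with
$x$ and with $y$, and intersect the line joining these centres with the plane. The centres
are found as in the lemma of Ingleton and Main \cite{IM} on three pairwise coplanar lines.

\smallskip
\emph{Step 1.} Apply Lemma~\ref{lem:copy} to $A=\{x_1,x_2,x_3\}$ and $Z$. We get
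$A'=\{x_1',x_2',x_3'\}$ with $h(x_i')\leq1$, and any two of $x_i',x_j',z_l$ determine the
third. In particular, $A'$ determines $Z$. With $s:=R-h(Z)\geq1-\delta$, we have
\begin{equation}\label{eq:3}
h(x_1'\mid E)=h(A'\mid E)=s.
\end{equation}

\smallskip
\emph{Step 2.} Put $Y_i:=\{y_i,x_i'\}$. For $\{i,j,l\}=\{1,2,3\}$,
\[
h(Y_j\mid Y_l)\leq h(z_i)+h(y_j\mid y_lz_i)+h(x_j'\mid x_l'z_i)\leq1+\eta.
\]
Since $y_1$ is a point of $\Omega\setminus Z$, we also have $h(Y_1)\leq2$ and
\[
h(Y_1Y_2Y_3)\geq h(y_1ZA')\geq h(y_1Z)+h(A'\mid E)=R+s\geq4-2\delta.
\]
We claim that
\begin{equation}\label{eq:4}
I(Y_i;Y_j\mid Y_l)=h(Y_iY_l)+h(Y_j\mid Y_l)-h(Y_1Y_2Y_3)\leq2\delta+2\eta.
\end{equation}
The left side is symmetric in $i$ and $j$, so we may assume that $1\in\{i,l\}$. Then
$h(Y_iY_l)\leq h(Y_1)+1+\eta\leq3+\eta$, and \eqref{eq:4} follows.

Let $v$ be the trace of $Y_3$ on $Y_1Y_2$. By \eqref{eq:2} and \eqref{eq:4},
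\begin{equation}\label{eq:5}
h(v\mid Y_1)\leq2\delta+2\eta,\qquad h(v\mid Y_2)\leq2\delta+2\eta,\qquad
h(v\mid Y_3)\leq6\delta+6\eta,
\end{equation}
where the last bound uses
$h(v\mid Y_3)\leq I(Y_1;Y_2\mid Y_3)+h(v\mid Y_1)+h(v\mid Y_2)$, a case of \eqref{eq:1}.
Since $x_1'x_3'$ determines $z_2$, we also get from \eqref{eq:2} that
\begin{equation}\label{eq:6}
h(y_1\mid x_1'v)=h(y_1\mid x_1'x_3'y_3)\leq h(y_1\mid y_3z_2)\leq\eta.
\end{equation}

This step did not use $y_1\neq x_1$. So we may repeat it with $x$ in place of $y$ and with
$\eta=0$. The trace $u$ of $x_3x_3'$ on $x_1x_1'x_2x_2'$ satisfies
\begin{equation}\label{eq:7}
h(u\mid x_1x_1')\leq2\delta,\quad h(u\mid x_2x_2')\leq2\delta,\quad
h(u\mid x_3x_3')\leq6\delta,\quad h(x_1\mid x_1'u)=0.
\end{equation}
Moreover, $h(x_1'\mid x_1u)=h(x_1'\mid x_1x_3x_3')=0$, because $x_1x_3$ determines $z_2$,
and $z_2x_3'$ determines $x_1'$.

\smallskip
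\emph{Step 3.} The set $EA'$ determines $uv$, and $Eu$ determines $x_1'$. So \eqref{eq:3}
gives $h(uv\mid E)=s$. Let $p$ be the trace of $uv$ on $E$. Then $h(Ep)=R$, and by
\eqref{eq:2},
\[
h(p\mid S)=h(uv\mid S)-s\qquad(S\subset E).
\]
Taking $S=x_iy_i$, we obtain
\[
h(p\mid x_iy_i)\leq h(x_i')+h(u\mid x_ix_i')+h(v\mid Y_i)-s
\leq\delta+h(u\mid x_ix_i')+h(v\mid Y_i).
\]
The three upper bounds now follow from \eqref{eq:5} and \eqref{eq:7}. Finally, by
\eqref{eq:6}, \eqref{eq:7} and \eqref{eq:3},
\[
h(uv)+1\geq h(uvx_1')\geq h(x_1y_1x_1')-\eta\geq h(x_1y_1)+s-\eta.
\]
As $x_1,y_1$ are distinct points, $h(x_1y_1)\geq2-\delta$. Hence
$h(p)=h(uv)-s\geq1-\delta-\eta$. Restricting $h$ to $Ep$ completes the proof.
\end{proof}

For blocks $B,B',C$, we say that $p$ has \emph{type $(B,B';C)$} if
\[
h(p)\geq1-\delta,\qquad h(p\mid B)\leq5\delta,\qquad h(p\mid B')\leq5\delta,\qquad
h(p\mid C)\leq13\delta.
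\]
Taking $\eta=0$ and permuting the indices, we get the following.

\begin{lemma}\label{lem:centre}
Let $x$ and $y$ be triangles over the same $z$, with $x_i\neq y_i$ for $i=1,2,3$. Let
$B,B',C$ be the three blocks $B(x_i,y_i)$, in any order. Then every planar extension of $h$
has a further planar extension containing an element of type $(B,B';C)$.
\end{lemma}

\subsection{Projective planes}
\begin{lemma}\label{lem:plane}
If $\BB$ is a non-Desarguesian projective plane, then $\delta\geq1/26$.
\end{lemma}

\begin{proof}
A plane is Desarguesian if and only if the converse of Desargues' theorem holds in it; see
\cite{HP}. So there are triangles $x,y$ as in Lemma~\ref{lem:centre} for which $B,B',C$
have no common point. Any two blocks meet, so $B\neq B'$, and their common point $o$ is not
in $C$. Let $p$ have type $(B,B';C)$. By \eqref{eq:1} and Lemma~\ref{lem:basic}, we have
$I(p;o)\leq\delta+13\delta$ and $h(p\mid o)\leq\delta+10\delta$. Thus
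$1-\delta\leq h(p)\leq25\delta$.
\end{proof}

\subsection{The two designs of \texorpdfstring{$S(2,3,13)$}{S(2,3,13)}}
Let $\Omega=\Z_{13}$, and let $\BB_1$ consist of the translates of $\{0,1,4\}$ and
$\{0,2,7\}$. Let $\BB_2$ be obtained from $\BB_1$ by exchanging $11$ and $12$ in the four
blocks
\[
\{1,10,11\},\quad\{4,10,12\},\quad\{4,6,11\},\quad\{1,6,12\}.
\]
There are exactly two designs of $S(2,3,13)$ up to isomorphism \cite{CR}, and
Appendix~\ref{app:designs} confirms that $\BB_1$ and $\BB_2$ are not isomorphic.

In each row of the following table, $x$ and $y$ are triangles over $z$ in both designs. The
last three columns list the blocks $B(x_i,y_i)$. Two of them are common to the designs, and
the third depends on the design.
\[
\begin{array}{cccccc}
\toprule
z&x&y&\text{in both}&\text{in }\BB_1&\text{in }\BB_2\\
\midrule
(3,5,10)&(0,9,11)&(2,8,1)&\{0,2,7\},\ \{8,9,12\}&\{1,10,11\}&\{1,6,11\}\\
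(9,11,3)&(5,10,0)&(8,1,7)&\{0,2,7\},\ \{4,5,8\}&\{1,10,11\}&\{1,10,12\}\\
(0,2,7)&(9,1,4)&(10,6,8)&\{0,9,10\},\ \{4,5,8\}&\{1,6,12\}&\{1,6,11\}\\
\bottomrule
\end{array}
\]

\begin{lemma}\label{lem:B1}
If $\BB=\BB_1$, then $\delta\geq1/56$.
\end{lemma}

\begin{proof}
Let $B=\{0,2,7\}$, $B'=\{1,10,11\}$, $C=\{8,9,12\}$ and $C'=\{4,5,8\}$. By
Lemma~\ref{lem:centre}, the first two rows give elements $p$ of type $(B,B';C)$ and $p'$ of
type $(B,B';C')$ in one planar extension. The blocks $C,C'$ meet in $8\notin B$. So
Lemma~\ref{lem:clash} gives
\[
2-2\delta\leq1+(3+10+5+13+5+5+13)\delta=1+54\delta.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:B2}
If $\BB=\BB_2$, then $\delta\geq1/269$.
\end{lemma}

\begin{proof}
We use the blocks
\begin{gather*}
A=\{0,2,7\},\qquad A_1=\{8,9,12\},\qquad A_2=\{1,10,12\},\\
B=\{1,6,11\},\qquad B'=\{4,5,8\},\qquad C=\{0,9,10\},\qquad C'=\{0,3,12\}.
\end{gather*}
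By Lemma~\ref{lem:centre}, the three rows of the table give a planar extension with elements
\[
p_1\text{ of type }(A,A_1;B),\qquad p_2\text{ of type }(A,A_2;B'),\qquad
p\text{ of type }(B,B';C).
\]

Let $i\in\{1,2\}$, let $\{D,D'\}=\{A,A_i\}$, and let $o\in D\setminus D'$. By \eqref{eq:1},
we have $I(p_i;o)\leq I(D';o)+h(p_i\mid D')\leq6\delta$. Hence $h(p_i\mid o)\geq1-7\delta$,
and
\begin{equation}\label{eq:8}
h(D\mid p_io)=h(D\mid o)+h(p_i\mid D)-h(p_i\mid o)\leq12\delta.
\end{equation}

Now put
\[
z=(0,10,9),\qquad x=(3,11,5),\qquad y=(12,p_1,p_2).
\]
Since $\{0,5,11\}$, $\{3,5,10\}$ and $\{3,9,11\}$ are blocks, $x$ is a triangle over $z$. We
check that $y$ satisfies the hypothesis of Proposition~\ref{prop:des} with $\eta=17\delta$.
The point $12$ is not in $C$ and differs from $3$. We have $0\in A\setminus(A_1\cup A_2)$,
$9\in A_1\setminus A$ and $10\in A_2\setminus A$. So \eqref{eq:8} and the types of $p_1,p_2$
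give
\begin{align*}
h(p_1\mid\{p_2,0\})&\leq12\delta+5\delta,&h(p_2\mid\{p_1,0\})&\leq12\delta+5\delta,\\
h(12\mid\{p_1,9\})&\leq12\delta,&h(p_1\mid\{12,9\})&\leq5\delta,\\
h(12\mid\{p_2,10\})&\leq12\delta,&h(p_2\mid\{12,10\})&\leq5\delta.
\end{align*}
The proposition now yields an element $p'$ with $h(p')\geq1-18\delta$ and
\[
h(p'\mid\{3,12\})\leq39\delta,\qquad h(p'\mid\{11,p_1\})\leq39\delta,\qquad
h(p'\mid\{5,p_2\})\leq115\delta.
\]
Recall that $3,12\in C'$, $11\in B$ and $5\in B'$, and that $h(p_1\mid B)$ and
$h(p_2\mid B')$ are at most $13\delta$. It follows that
\[
h(p'\mid C')\leq39\delta,\qquad h(p'\mid B)\leq52\delta,\qquad h(p'\mid B')\leq128\delta.
\]
The blocks $C,C'$ meet in $0\notin B$. So Lemma~\ref{lem:clash} gives
\[
2-19\delta\leq1+(3+10+5+13+52+128+39)\delta=1+250\delta.\qedhere
\]
\end{proof}

\subsection{Proofs of Theorems~\ref{thm1} and~\ref{thm3}}
\begin{proof}[Proof of Theorem~\ref{thm1}]
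By Lemmas~\ref{lem:B1} and~\ref{lem:B2}, every agreement code $\CC\subset[N]^\Omega$ of a
design of $S(2,3,13)$ satisfies $|\CC|\leq N^{3-1/269}$. Apply Lemma~\ref{lem:reduce}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
The designs of $S(2,q+1,q^2+q+1)$ are the projective planes of order $q$. A finite
Desarguesian plane has prime power order. So if $q$ is not a prime power, then
Lemma~\ref{lem:plane} applies to every design, and Lemma~\ref{lem:reduce} gives the stated
bound. If $q$ is a prime power, then the plane over $\F_q$ gives the well-known lower bound
$\Omega(n^3)$; see the remark after Lemma~\ref{lem:coset}.
\end{proof}

\subsection{Consequences for designs and matroids}
\begin{proof}[Proof of Corollary~\ref{cor2}]
A proper subsystem of a triple system on $13$ points has at most $6$ points, and hence $0$,
$1$ or $3$ points. The intersection of two subsystems is a subsystem. So the subsystems on
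$13$ points form a $\{0,1,3\}$-system, and Theorem~\ref{thm1} applies. If every three
non-collinear points generate such a subsystem, then there are exactly
$n(n-1)(n-3)/(13\cdot12\cdot10)$ of them. This is impossible for large $n$.
\end{proof}

In the language of \cite{De}, only finitely many perfect matroid designs of rank four have
lines of size $3$ and planes of size $13$.

Conjecture~1.5 of \cite{KT} states that $\gamma(k,L)$ equals the bound given by the
polymatroid axioms. As noted there, this is true for $k\leq12$. By \cite{ST} it is false for
$k=14$. For $k=13$ and $L=\{0,1,3\}$, the rank function of either design shows that the
polymatroid bound is $3$. Thus $13$ is the least $k$ for which the conjecture fails.

\section{Lower bounds}
As in \cite{ST}, the vertices of our $L$-systems are cosets of subspaces $U_i$, one subspace
for each point $i$ of a design. We first show that only the dimension of the $U_i$ matters.
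We then choose a triple system for which this dimension is bounded.

\begin{lemma}\label{lem:coset}
Let $\BB$ be a design of $S(2,b,k)$ on $\Omega$, and let $M\geq2$. Suppose that a vector
space over a finite field has subspaces $U_i$ $(i\in\Omega)$ of dimension at most $M$, and
nonzero subspaces $U_B$ $(B\in\BB)$, such that
\[
U_i\cap U_j=U_{B(i,j)}\quad(i\neq j),\qquad U_B\cap U_{B'}=\{0\}\quad(B\neq B').
\]
Then $m(n,k,\{0,1,b\})=\Omega(n^{2+1/(M-1)})$.
\end{lemma}

\begin{proof}
Enlarge the space, and add new independent basis vectors to each $U_i$ until
$\dim U_i=M$. This changes no intersection, and $\dim(U_i+U_j)\leq2M-1$. For a linear map
$f$ to a space of dimension $2M-1$, injectivity on $U_i+U_j$ is guaranteed by the
nonvanishing of a nonzero polynomial in the entries of $f$. So, over a suitable finite
extension $K$ of the field, some $f$ is injective on all the spaces $U_i+U_j$.

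Put $W_i:=f(U_i)$. Suppose that a nonzero vector lies in $W_i\cap W_j\cap W_l$, where
$i,j,l$ are distinct. Its unique preimage in $U_i$ lies in $U_j$ and in $U_l$, and therefore
in $U_{B(i,j)}\cap U_{B(i,l)}$. Hence $B(i,j)=B(i,l)$. Also, $W_i\cap W_j=f(U_{B(i,j)})$ is
contained in $W_l$ for every $l\in B(i,j)$. It follows that, for $w\neq0$, the set
$\{i:w\in W_i\}$ is empty, a point, or a block.

Thus the sets $\{(i,w+W_i):i\in\Omega\}$, for $w\in K^{2M-1}$, form a $\{0,1,b\}$-system with
$|K|^{2M-1}$ members on $k|K|^{M-1}$ vertices. The same holds over every finite extension of
$K$. Given $n$, use the largest extension that needs at most $n$ vertices.
\end{proof}

If $\BB$ embeds in the projective plane over a finite field $K$, regard its points as linear
forms on $K^3$, and let the $U_i$ be their kernels. Then $M=2$, and we get the order $n^3$.

\medskip
Now let $k\geq7$, and put
\[
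(r,N):=\begin{cases}(1,\ k/3)&\text{if }k\equiv3\pmod6,\\
(2,\ (k+2)/3)&\text{if }k\equiv1\pmod6.\end{cases}
\]
Then $N$ is odd. Let $K$ be a finite field whose multiplicative group has a subgroup $G$ of
order $N$. Put $G':=G$ if $r=1$, and $G':=G\setminus\{1\}$ if $r=2$. Let $\Omega$ be the
disjoint union of three sets $X_a$ $(a\in\Z_3)$ of size $|G'|$, with one more point $\infty$
if $r=2$. Then $|\Omega|=k$. Put $Z_a:=X_{a+1}$ if $r=1$, and $Z_a:=X_{a+1}\cup\{\infty\}$
if $r=2$.

Consider bijections $\varphi_a:X_a\to G'$ and $\psi_a:Z_a\to G$, with $\psi_a(\infty)=1$ if
$r=2$. A \emph{block of type $a$} is a triple $\{x,y,z\}$ with distinct $x,y\in X_a$ and
$z\in Z_a$ such that
\[
\psi_a(z)=\varphi_a(x)\varphi_a(y).
\]
Call a pair $\{x,z\}$ with $x\in X_a$ and $z\in Z_a$ \emph{exceptional} if
$\psi_a(z)/\varphi_a(x)$ is equal to $\varphi_a(x)$ or is not in $G'$. Since $N$ is odd, no
exceptional pair contains $\infty$. The blocks of the three types cover no exceptional pair,
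and they cover every other pair of points exactly once.

\begin{lemma}\label{lem:design}
The bijections can be chosen so that the exceptional pairs are covered exactly once by
triples of the form $\{x_0,x_1,x_2\}$ with $x_a\in X_a$, all of whose pairs are exceptional.
Every point other than $\infty$ lies in exactly $r$ of these triples.
\end{lemma}

\begin{proof}
For $r=1$ this is the construction of Bose \cite{Bo}. Take $X_a=G\times\{a\}$,
$\varphi_a(g,a)=g$ and $\psi_a(g,a+1)=g^2$. The triples are the sets $\{g\}\times\Z_3$.

Let $r=2$. Let $\Gamma$ be the bipartite graph on two copies of $G'$ in which $g$ on the
left is joined to $g$ and $g^2$ on the right. The exceptional pairs between $X_a$ and
$X_{a+1}$ correspond to the edges of $\Gamma$ under $\varphi_a$ and $\psi_a$. Squaring
permutes $G'$ without fixed points, and each of its cycles, of length $l\geq2$ say, gives a
component of $\Gamma$ which is a cycle of length $2l$.

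For every $l\geq2$, there is a simple cubic graph $H_l$ on $2l$ vertices with a proper
$3$-edge-colouring in which any two colours form a Hamilton cycle. Indeed, take $H_2=K_4$.
To get $H_{l+1}$, replace a vertex of $H_l$ by a triangle, and give each side the colour of
the edge that leaves the opposite corner. Let $H$ be a disjoint union of graphs $H_l$, one
for each cycle of the squaring map, with colours from $\Z_3$. Let $X_a$ be the set of edges
of $H$ of colour $a$.

Join a member of $X_a$ to a member of $X_{a+1}$ if they share a vertex of $H$. The resulting
bipartite graph has one cycle of length $2l$ for each $H_l$. So it is isomorphic to
$\Gamma$, with $X_a$ going to the left side. Use such an isomorphism to define $\varphi_a$
on $X_a$ and $\psi_a$ on $X_{a+1}$. Now the exceptional pairs are exactly the pairs of
adjacent edges of $H$. For each vertex of $H$, take the triple of edges at that vertex.
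These triples have the required properties because $H$ is simple.
\end{proof}

We call the triples of Lemma~\ref{lem:design} \emph{extra blocks}. Together with the blocks
of the three types, they form a design $\BB$ of $S(2,3,k)$.

Put $d:=r+1$, and let $V:=K^{2d+1}$, with coordinates $v_0,\ldots,v_d,w_0,\ldots,w_{d-1}$.
For $g,g'\in G$, let $\pi=gg'$ and $\sigma=g+g'$, and define
\[
e(g,g'):=(1,\pi,\ldots,\pi^d,\sigma,\sigma\pi,\ldots,\sigma\pi^{d-1})\in V.
\]
This vector determines the unordered pair $\{g,g'\}$. For $g\in G$, define
\begin{align*}
P_g&:=\{v_{j+1}-gw_j+g^2v_j=0\text{ for }0\leq j<d\},\\
Q_g&:=\{v_{j+1}=gv_j\text{ for }0\leq j<d,\ \ w_{j+1}=gw_j\text{ for }0\leq j<d-1\}.
\end{align*}
These are subspaces of $V$ with $\dim P_g=d+1$ and $\dim Q_g=2$. The vector $e(g',g'')$ lies
in $P_g$ if and only if $g\in\{g',g''\}$, and in $Q_g$ if and only if $g=g'g''$. Call a set
of at most $r$ vectors $e(g,g')$ \emph{separated} if their values of $\pi$ are distinct.

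\begin{lemma}\label{lem:scroll}
Let $g,g'\in G$, and let $S,S'$ be separated sets.
\begin{itemize}
\item[(i)] We have $P_g\cap Q_{gg'}=\langle e(g,g')\rangle$. If $g\neq g'$, then
$P_g\cap P_{g'}=\langle e(g,g')\rangle$ and $Q_g\cap Q_{g'}=\{0\}$.
\item[(ii)] If $W$ is $P_g$ or $Q_g$, then $\langle S\rangle\cap W=\langle S\cap W\rangle$.
\item[(iii)] If $S\cap S'=\emptyset$, then $\langle S\rangle\cap\langle S'\rangle=\{0\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) In the first two cases the equations reduce to $v_{j+1}=gg'v_j$ and $w_j=(g+g')v_j$ for
$0\leq j<d$. In the third case all coordinates vanish, since $d\geq2$.

For the other two parts, identify the linear forms on $V$ with the polynomials
$F_0(\pi)+\sigma F_1(\pi)$, where $\deg F_0\leq d$ and $\deg F_1\leq d-1$.

(ii) Put $\omega=\pi-g\sigma+g^2$ if $W=P_g$, and $\omega=\pi-g$ if $W=Q_g$. Let
$e\in S\setminus W$. Multiply $\omega$ by $\pi-\pi(e')$ for each $e'\in S\setminus\{e\}$. We
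get a linear form that vanishes on $W$ and on $S\setminus\{e\}$, but not on $e$. So $e$ has
coefficient zero in every linear combination of $S$ that lies in $W$.

(iii) Let $e\in S$. For each other $e'\in S\cup S'$, take the factor $\pi-\pi(e')$ if
$\pi(e')\neq\pi(e)$, and the factor $\sigma-\sigma(e')$ otherwise. There are at most
$2r-1\leq d$ factors, and at most one is of the second kind. So their product is a linear
form, and $e$ is the only member of $S\cup S'$ on which it is nonzero. Hence $e$ has
coefficient zero in every linear combination of $S$ that lies in $\langle S'\rangle$.
\end{proof}

Let $a\in\Z_3$ and $B\in\BB$. If $B$ is an extra block or has type $a$, choose
$x\in B\cap X_a$ and $z\in B\cap Z_a$, and put
\[
e_a(B):=e\bigl(\varphi_a(x),\,\psi_a(z)/\varphi_a(x)\bigr).
\]
This does not depend on the choice of $x$. For all other blocks, put $e_a(B):=0$. Define
\[
U_i^a:=\begin{cases}
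P_{\varphi_a(i)}&\text{if }i\in X_a,\\
Q_{\psi_a(i)}&\text{if }i\in Z_a,\\
\langle S_i\rangle&\text{if }i\in X_{a+2},
\end{cases}
\]
where, in the last case, $S_i$ is the set of vectors $e_a(B)$ for the extra blocks $B\ni i$.

\begin{proposition}\label{prop:int}
For each $a\in\Z_3$, the nonzero vectors $e_a(B)$ are pairwise non-proportional, and
\[
U_i^a\cap U_j^a=\langle e_a(B(i,j))\rangle\quad\text{for all distinct }i,j\in\Omega.
\]
\end{proposition}

\begin{proof}
Suppose that $e_a(B)=e(g,g')$. Then $\varphi_a(B\cap X_a)=\{g,g'\}\cap G'$ and
$\psi_a(B\cap Z_a)=\{gg'\}$. Thus $e_a(B)$ determines $B$. Its first coordinate is $1$, so
the first claim follows. We also see that, when $e_a(B)\neq0$,
\begin{equation}\label{eq:9}
e_a(B)\in U_j^a\iff j\in B\qquad(j\in X_a\cup Z_a).
\end{equation}
For $i\in X_{a+2}$, distinct extra blocks through $i$ meet $Z_a$ in distinct points. So
$S_i$ is separated. There are four cases.

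If $i\in X_a$ and $j\in X_a\cup Z_a$, then $B(i,j)$ is an extra block or has type $a$, and
the claim is Lemma~\ref{lem:scroll}~(i). If $i,j\in Z_a$, then $B(i,j)$ has type $a+1$, and
both sides are zero by the same lemma.

Let $i\in X_{a+2}$ and $j\in X_a\cup Z_a$. Then $B(i,j)$ does not have type $a$. By
Lemma~\ref{lem:scroll}~(ii) and \eqref{eq:9}, the intersection is spanned by $e_a(B(i,j))$
if $B(i,j)$ is an extra block, and is zero otherwise. This is the claim.

Finally, let $i,j\in X_{a+2}$. Then $B(i,j)$ has type $a+2$. No extra block contains both
points, so $S_i\cap S_j=\emptyset$. Both sides are zero by Lemma~\ref{lem:scroll}~(iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm4}]
In $V\oplus V\oplus V$, put
\[
U_i:=U_i^0\oplus U_i^1\oplus U_i^2,\qquad
U_B:=\langle e_0(B)\rangle\oplus\langle e_1(B)\rangle\oplus\langle e_2(B)\rangle.
\]
Every $U_B$ is nonzero, and by Proposition~\ref{prop:int} these subspaces satisfy the two
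intersection conditions of Lemma~\ref{lem:coset}. For $i\neq\infty$ we have
\[
\dim U_i\leq(d+1)+2+r=2r+4,
\]
and $\dim U_\infty=6$ if $r=2$. So Lemma~\ref{lem:coset} applies with $M=6$ if
$k\equiv3\pmod6$, and with $M=8$ if $k\equiv1\pmod6$. The exponents are $2+1/5$ and $2+1/7$,
respectively.
\end{proof}

\appendix

\section{The blocks of \texorpdfstring{$\BB_1$ and $\BB_2$}{the two designs}}\label{app:designs}
In the lists below, \texttt{a}, \texttt{b}, \texttt{c} stand for $10,11,12$.

\medskip
\noindent$\BB_1$.
\begin{verbatim}
014 125 236 347 458 569 67a 78b 89c 09a 1ab 2bc 03c
027 138 249 35a 46b 57c 068 179 28a 39b 4ac 05b 16c
\end{verbatim}
\noindent$\BB_2$.
\begin{verbatim}
014 125 236 347 458 569 67a 78b 89c 09a 1ac 2bc 03c
027 138 249 35a 46c 57c 068 179 28a 39b 4ab 05b 16b
\end{verbatim}

In $\BB_1$, the triple $(9,1,4)$ is a triangle over $(0,2,7)$, and $(9,2,7)$ is a triangle
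over $(0,1,4)$. By translation, there is a triangle over every block. In $\BB_2$, the blocks
through $0$, $3$ and $12$ induce the following three matchings on the other ten points.
\begin{verbatim}
14 27 5b 68 9a     18 26 47 5a 9b     1a 2b 46 57 89
\end{verbatim}
Their union contains no $3$-cycle, so there is no triangle over $(0,3,12)$. Hence the two
designs are not isomorphic.

\section{Triple systems in planes over finite fields}\label{app:embed}
We recall the embeddings mentioned in the introduction; see \cite{KST,Ro}. Three distinct
points of the form $(1:x:x^3)$ are collinear if and only if their parameters sum to zero.
Letting $x$ run over $\F_{2^d}\setminus\{0\}$ or over $\F_{3^d}$ gives triple systems on
$2^d-1$ and $3^d$ points.

For $k=19$, here is a short verification. Identify the plane over $\F_{11}$ with $\Z_{133}$
so that the lines are the translates of a Singer difference set $D$ with $11D=D$. For
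$j\in\Z_7$, let $n_j$ be the number of elements of $D$ congruent to $j$ modulo $7$. Each
line meets the subgroup of order $19$ in $n_j$ points for some $j$. We have
\[
\sum_jn_j=12,\qquad\sum_jn_j(n_j-1)=18,\qquad n_{4j}=n_j.
\]
Hence $n_0+3n_1+3n_3=12$ and $n_0^2+3n_1^2+3n_3^2=30$, which forces $n_0=0$ and
$\{n_1,n_3\}=\{1,3\}$. So every line through two points of the subgroup contains exactly
three of them.

\end{document}
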